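\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\Pp}{\mathcal P}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Wind}{\operatorname{Wind}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Wid}{W^{1,p}_{\id}}
\newcommand{\Hom}{\overline{\operatorname{Hom}}{}^{\,p}}
\newcommand{\um}{u_{\mathrm{multi}}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

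\begin{document}

\title[Limits of homeomorphisms and the two-point condition]{Limits of planar Sobolev homeomorphisms and a two-point INV condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a planar $W^{1,p}$ map with identity boundary values is a limit of diffeomorphisms exactly when it preserves the number of turns made around each other by two moving points with distinct images. This is the INV condition with both points allowed to move. Equivalently, the difference quotient of the map has a continuous logarithm, or the map has the form $\beta\circ\alpha^{-1}$ for two monotone $W^{1,2}$ maps. We deduce that every very weakly monotone map is a limit of diffeomorphisms, which answers a question of De Philippis and Pratelli. We also show that no condition on the family of fibres alone can characterize the limits.
\end{abstract}

\maketitle

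\section{Introduction}

In non-linear elasticity one minimizes an energy over injective deformations, and the direct method then produces a limit of Sobolev homeomorphisms. One would like to recognize these limits by looking at the map alone.

We identify $\mathbb R^2$ with $\C$ and put $Q=[-1,1]^2$. The class $\Wid$ consists of the maps with $u-\id\in W^{1,p}_0((-1,1)^2,\mathbb R^2)$, always extended by the identity outside $Q$. By $\Hom$ we denote the strong closure in $\Wid$ of the diffeomorphisms of $Q$ that fix $\partial Q$ pointwise. By \cite{IKO,HP} and \cite[Theorem B]{DPP}, it is also the weak sequential closure of the homeomorphisms in $\Wid$.

A continuous map is \emph{monotone} if its fibres, that is, the preimages of points, are connected. The model for any description of $\Hom$ is the theorem of Youngs \cite{Y}, which we use on the sphere.

\begin{thm}\label{Youngs}
A continuous map of the $2$-sphere onto itself is a uniform limit of homeomorphisms if and only if it is monotone.
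\end{thm}

Iwaniec and Onninen \cite{IO} proved that for $p\ge2$ the limits of Sobolev homeomorphisms are exactly the monotone Sobolev maps. For $p<2$ a limit may open cavities, and \cite[Question 2.4]{IO} asks whether monotonicity still describes the limits. With preimages understood in the multivalued sense (Definition~\ref{defFibre}), there are three natural candidates, in increasing order of strength:
\begin{itemize}
\item the INV condition of M\"uller and Spector \cite{MS}, in the form $\operatorname{INV}^+$ of \cite{DPP}, which amounts to the fibres being connected;
\item \emph{very weak monotonicity}: the fibres are connected and do not disconnect the plane;
\item \emph{weak monotonicity}: the same holds for the preimage of every continuum that does not disconnect the plane.
\end{itemize}
De Philippis and Pratelli \cite{DPP} showed that the first condition is necessary but not sufficient, and that the third is sufficient. They asked whether the second is sufficient. The question is raised again, and left open, by Campbell \cite{C}. It is the relevant one for cavitation, since by \cite[Theorem B]{C} weakly monotone maps are continuous.

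The first characterization of $\Hom$ for $p<2$ was the no-crossing condition of \cite{DPP}, which asks that $u$ be a uniform limit of injective maps on every admissible grid of curves. Single curves do not suffice \cite{CPR}. Campbell \cite[Theorem A]{C} gave three further descriptions: quasi-monotonicity, the three-curve condition and the QM condition. Quasi-monotonicity means that $u$ agrees with a monotone map $g_\delta$ outside a set of $\Ha^1$-content less than $\delta$, for each $\delta>0$. To verify any of these four conditions one has to construct something: an injective map, a monotone map, an injective curve or a pair of disjoint domains.

Our condition is an identity between two winding numbers. We write $\Wind$ for the winding number of a loop about the origin.

\begin{definition}\label{defTwo}
Let $E\subset\C$. A continuous map $f:E\to\C$ satisfies the \emph{two-point condition} on $E$ if
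\begin{equation}\label{two}
\Wind(f\circ\gamma_1-f\circ\gamma_2)=\Wind(\gamma_1-\gamma_2)
\end{equation}
for all loops $\gamma_1,\gamma_2$ in $E$ such that $f(\gamma_1(t))\ne f(\gamma_2(t))$ for every $t$.
\end{definition}

If $\gamma_1$ is a Jordan curve and $\gamma_2$ is constant, then \eqref{two} says that points inside $\gamma_1$ are mapped inside its image and points outside are mapped outside. This is the INV condition. Our main theorem says that what INV lacks is only that the second point be allowed to move.

We write
$$
q_f(x,x')=\frac{f(x)-f(x')}{x-x'}.
$$
By a \emph{monotone map of the plane} we mean a monotone $\alpha:\C\to\C$ with $\alpha-\id$ bounded. Grids are defined in Section~\ref{Prelim}.

\begin{thmx}\label{Main}
Let $p\in[1,\infty)$ and $u\in\Wid$. The following are equivalent.
\begin{enumerate}[a)]
\item $u\in\Hom$.
\item $u$ satisfies the two-point condition on almost every grid.
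\item There is a set $S$ with $\Ha^1(S)=0$ such that the restriction of $u$ to $E=\C\setminus S$ is continuous and $q_u$ has a continuous logarithm on $\{(x,x')\in E\times E: u(x)\ne u(x')\}$.
\item There are a set $S$ with $\Ha^1(S)=0$ and monotone maps of the plane $\alpha,\beta\in W^{1,2}_{\mathrm{loc}}(\C,\C)$ such that $u(\alpha(z))=\beta(z)$ whenever $\alpha(z)\notin S$.
\end{enumerate}
\end{thmx}

Condition b) involves no auxiliary object and no a priori assumption on the discontinuities of $u$. Condition d) replaces the family $g_\delta$ of \cite{C} by a single pair of monotone maps. These lie in $W^{1,2}_{\mathrm{loc}}$ even when $p=1$.

Condition b) is easy to check for very weakly monotone maps, and this answers the question of De Philippis and Pratelli.

\begin{thmx}\label{VWM}
Let $p\in[1,\infty)$. Every very weakly monotone $u\in\Wid$ (Definition~\ref{defVWM}) belongs to $\Hom$.
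\end{thmx}

Very weak monotonicity is not necessary \cite[Section 5.4]{DPP}. One might hope for some other condition on the fibres that is both necessary and sufficient, as in Theorem~\ref{Youngs}. There is none.

\begin{thmx}\label{NoFibres}
Let $p\in[1,2)$. There are $u_1,u_2\in\Wid$, continuous except at one point, such that
$$
\{u_1^{-1}(y):y\in\C\}=\{u_2^{-1}(y):y\in\C\},
$$
while $u_1\notin\Hom$ and $u_2\in\Hom$.
\end{thmx}

As in \cite{C,DPP}, we treat only the square with identity boundary values. The passage from uniform to Sobolev approximation is taken from \cite{DPP}. The characterizations of \cite{C} are not used.

\subsection{Plan of the paper and outline of the proof of Theorem~\ref{Main}}
Section~\ref{Prelim} contains the preliminaries. We prove Theorem~\ref{Main} in Sections~\ref{Graphs} and~\ref{ProofMain}, Theorem~\ref{VWM} in Section~\ref{SecVWM} and Theorem~\ref{NoFibres} in Section~\ref{Examples}.

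$b)\Rightarrow a)$ We replace $u$ on a grid by a map between plane graphs, and show that the two-point condition is the only obstruction to making this map injective (Theorem~\ref{GraphThm}). That statement belongs to a line of work in topological graph theory. Obstructions of this kind were studied by Repov\v s and A.~Skopenkov \cite{RS} and by M.~Skopenkov \cite{Sk}, who settled the case of paths and cycles. Fulek and Kyn\v cl \cite{FK} proved a Hanani--Tutte theorem for maps of arbitrary graphs, and Theorem~\ref{GraphThm} is a variant of it for a fixed embedding and integer winding numbers. We give a direct proof. It uses the derivative of Minc \cite{Mi} in the form given by Fulek \cite{F}, from whom we also take the induction parameter and the return step (Lemma~\ref{Return}). The point to be added is that the two-point condition is inherited by the derivative.

$a)\Rightarrow d)$ The graphs of the approximating diffeomorphisms have bounded area. As in Morrey's treatment of surfaces of finite area, we parametrize them conformally. Both components of the parametrization are then equicontinuous.

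$d)\Rightarrow c)\Rightarrow b)$ The logarithm is $\log q_\beta-\log q_\alpha$, and its existence gives \eqref{two}.

\section{Preliminaries}\label{Prelim}

\subsection{Sobolev maps and grids}
We always use the precise representative of $u$, whose coordinates are the upper limits of the averages over small discs. A \emph{grid} is a set
$$
\Gamma=\big(\{a_0,\dots,a_m\}\times[b_0,b_n]\big)\cup\big([a_0,a_m]\times\{b_0,\dots,b_n\}\big),
$$
where $a_0<\dots<a_m$, $b_0<\dots<b_n$ and $m,n\ge1$. Its \emph{cells} are the closed rectangles it cuts out. A property holds for \emph{almost every} grid if there is a null set $Z\subset\mathbb R$ such that it holds whenever no $a_i$ or $b_j$ lies in $Z$. We use the same convention for rectangles. Almost every grid misses a given $\Ha^1$-null set, and $u$ is absolutely continuous on almost every grid.

We need the following consequence of \cite[Theorem A]{DPP}. Its hypothesis implies the no-crossing condition \cite[Definition 1.2]{DPP}, in which $L$ is only a finite union of Lipschitz arcs.

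\begin{thm}\label{DPPthm}
Let $p\in[1,\infty)$. Let $u\in\Wid$ map $Q$ into $Q$, equal the identity on $\partial Q$ and be continuous at each point outside a set $S$ with $\Ha^1(S)=0$. Suppose that for every compact $L\subset Q\setminus S$ and every $\varepsilon>0$ there is a homeomorphism $h$ of $Q$, fixing $\partial Q$ pointwise, with $|h-u|<\varepsilon$ on $L$. Then $u\in\Hom$.
\end{thm}

The next lemma is the argument of \cite[Lemma 2.5]{DPP}. We write $\co$ for the convex hull.

\begin{lemma}\label{Cont}
Let $u\in\Wid$. Suppose that, for almost every rectangle $K$, we have $u(x)\in\co u(\partial K)$ for almost every $x\in K$. Then $u(Q)\subset Q$ and $u$ is continuous at $\Ha^1$-almost every point.
\end{lemma}

\begin{proof}
For the first claim let $K$ decrease to $Q$. Given $x$ and $r>0$, Fubini's theorem provides a rectangle $K$ as in the hypothesis, with $B(x,r)\subset K\subset B(x,3r)$, such that $u(\partial K)$ has length at most $Cr^{-1}\int_{B(x,3r)}|Du|$. This quantity therefore bounds the essential oscillation of $u$ on $B(x,r)$. It tends to zero with $r$ for $\Ha^1$-almost every $x$, by \cite[Section 2.4.3]{EG}.
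\end{proof}

\subsection{Motions of two points}
We think of a pair of loops $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_1(t)\ne\gamma_2(t)$ for all $t$ as a \emph{motion} of two tokens. Its \emph{twist} is $\tw\gamma=\Wind(\gamma_1-\gamma_2)$. Thus \eqref{two} reads $\tw(f\circ\gamma)=\tw\gamma$. The twist is a homotopy invariant. In particular it vanishes if the tokens are confined to two disjoint trees. We use three further facts.

\begin{enumerate}[(W1)]
\item An orientation-preserving homeomorphism of $\C$ satisfies the two-point condition, since it is isotopic to the identity.
\item The two-point condition passes to locally uniform limits. Hence it holds for every monotone map of the plane. Indeed, such a map extends to a monotone map of the sphere of degree one, so by Theorem~\ref{Youngs} it is a locally uniform limit of orientation-preserving homeomorphisms of $\C$.
\item Fix finitely many disjoint closed Jordan discs, and write $x\sim x'$ if $x=x'$ or if both points lie in the same disc. Suppose that $\gamma_i(t)\sim\tilde\gamma_i(t)$ for $i=1,2$ and $\gamma_1(t)\not\sim\gamma_2(t)$, for all $t$. Then $\tw\gamma=\tw\tilde\gamma$, as one sees by interpolating linearly in a chart of each disc.
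\end{enumerate}

Three motions serve as tests. Let $e_1,e_2,\dots$ be arcs that start at a common point and are otherwise disjoint. Let $(ij)$ be the position with the first token at the free end of $e_i$ and the second at the free end of $e_j$. The tokens move along the arcs, one at a time.

\begin{enumerate}[(M1)]
\item The motion $(12),(32),(34),(14),(12)$ has twist $\pm1$ if $e_1,e_2,e_3,e_4$ occur in this cyclic order.
\item The motion $(12),(32),(31),(21),(23),(13),(12)$ has twist $-1$ if $e_1,e_2,e_3$ are in counterclockwise order, and $+1$ otherwise.
\item If the tokens run once round a Jordan curve, one behind the other, the twist is $+1$ for the counterclockwise direction and $-1$ for the clockwise one.
\end{enumerate}
By (W1) and the Sch\"onflies theorem it suffices to check these for equally spaced unit segments and for the circle, where they are immediate.

\section{The two-point condition on graphs}\label{Graphs}

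\subsection{Diagrams and realizations}
All graphs in this section are finite and embedded in the plane with polygonal edges. All homeomorphisms of the plane may be taken piecewise linear.

\begin{definition}
A \emph{diagram} is a continuous surjection $\varphi:G\to H$ with the following properties. The graph $G$ is connected and has no loops, but it may have multiple edges. The graph $H$ is simple. Vertices go to vertices, and each edge goes either onto a vertex or homeomorphically onto an edge. The diagram is \emph{non-degenerate} if no edge goes onto a vertex.

A \emph{ribbon} of $H$ is a regular neighbourhood $N$ of $H$, cut into closed discs $D_\nu$, one about each vertex $\nu$, by disjoint crosscuts $g_\rho$, one across each edge $\rho$. These crosscuts are the \emph{gates}. A \emph{realization} of $\varphi$ is an orientation-preserving homeomorphism $h$ of $\C$ such that
\begin{itemize}
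\item $h(G)\subset\inter N$, and $h(v)\in\inter D_{\varphi(v)}$ for each vertex $v$;
\item for each edge $e$, the arc $h(e)$ crosses $g_{\varphi(e)}$ exactly once if $\varphi(e)$ is an edge, and meets no other gate.
\end{itemize}
\end{definition}

Any two ribbons differ by a homeomorphism, so the existence of a realization does not depend on the ribbon.

\begin{thm}\label{GraphThm}
Every diagram that satisfies the two-point condition has a realization.
\end{thm}

Put $X_\varphi=\{(x,x')\in G\times G:\varphi(x)\ne\varphi(x')\}$. In a \emph{move}, one token rests at a vertex $w$ while the other traverses an edge $e$ with $\varphi(w)\notin\varphi(e)$.

\begin{lemma}\label{Moves}
Every loop in $X_\varphi$ is homotopic in $X_\varphi$ to a closed sequence of moves.
\end{lemma}

\begin{proof}
Let $a,b$ be the vectors of barycentric coordinates of $\varphi(x),\varphi(x')$. They are distinct because $H$ is simple. Let $c$ be their coordinatewise minimum, and let $|c|<1$ be the sum of its entries. For $t\in[0,1]$ replace $a$ and $b$ by
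$$
\frac{a-tc}{1-t|c|}\quad\text{and}\quad\frac{b-tc}{1-t|c|},
$$
and slide $x,x'$ along their edges accordingly. The images remain distinct, and at $t=1$ the two vectors have disjoint supports. So $X_\varphi$ deforms into the square complex formed by the products of closed cells of $G$ with disjoint images. The edges of this complex are the moves.
\end{proof}

In particular, it does not matter how $\varphi$ parametrizes the edges. We assume that midpoints go to midpoints.

Consider the components $C$ of the preimage of the vertex set of $H$. We call $\varphi$ \emph{reducible} if, for each $C$, no bounded component of $\C\setminus C$ meets $G$. In that case the sets $C$ with their holes filled have disjoint regular neighbourhoods $\Delta_C$, which are discs. We contract each $C$ by replacing $G\cap\Delta_C$ with a star. The resulting non-degenerate diagram is the \emph{reduction} of $\varphi$.

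\begin{lemma}\label{Reduce}
A reducible diagram has a realization if and only if its reduction has one. A diagram satisfying the two-point condition is reducible, and its reduction satisfies the two-point condition.
\end{lemma}

\begin{proof}
A homeomorphism preserving $G$ shrinks $\Delta_C$ into any given neighbourhood of the filled set $C$. Likewise, a homeomorphism preserving the contracted graph shrinks $\Delta_C$ towards the centre of its star. So a realization $h$ of either diagram can be chosen with $h(\Delta_C)\subset\inter D_{\varphi(C)}$ for all $C$. It then realizes both.

Now assume the two-point condition, and suppose that a bounded component of $\C\setminus C$ meets $G$. Since $G$ is connected, this component contains the interior of an edge leaving $C$, and that edge is not mapped to a vertex. Keep one token at its midpoint and send the other round a cycle of $C$ enclosing it. This motion has twist $\pm1$ and its image is constant, a contradiction.

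Finally, a closed sequence of moves of the reduction lifts to one of $\varphi$ by inserting paths in the sets $C$. By (W3) the twists are unchanged, and Lemma~\ref{Moves} applies.
\end{proof}

\subsection{The derivative}
In this subsection $\varphi$ is non-degenerate and satisfies the two-point condition, and $G$ has at least one edge. For a vertex $v$ of $G$, let $\Pp(v)$ be the set of images of the edges at $v$.

\begin{lemma}\label{Local}
\begin{enumerate}[(i)]
\item Three edges at $v$ with distinct images occur in the same cyclic order as their images. The edges at $v$ with a given image are consecutive.
\item Let $v\ne w$ and $\varphi(v)=\varphi(w)$. Then $\Pp(v)\cap\Pp(w)$ has at most two elements. Moreover, there are no distinct edges $\rho_1,\rho_2,\rho_3,\rho_4$ in this cyclic order with $\rho_1,\rho_3\in\Pp(v)$ and $\rho_2,\rho_4\in\Pp(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
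We apply (M1) and (M2) to half-edges. The first claim of (i) follows from (M2). If the second fails, there are edges $e_1,\dots,e_4$ in cyclic order at $v$ such that $\varphi(e_1)=\varphi(e_3)$ differs from $\varphi(e_2)$ and from $\varphi(e_4)$. The motion (M1) then lies in $X_\varphi$ and has twist $\pm1$. Its image has twist $0$, since each move of the first token becomes a trip along an arc and back.

If (ii) fails, we can perform (M2) or (M1) in $H$ and lift it so that the first token stays on half-edges at $v$ and the second on half-edges at $w$. These form two disjoint trees. So the lift has twist $0$, while its image has twist $\pm1$.
\end{proof}

Take small round discs $\Delta_\nu$ and $\Delta_v$ about the vertices of $H$ and of $G$. The points of $H\cap\partial\Delta_\nu$ are called \emph{ports}, and we identify them with the edges at $\nu$. For $v$ over $\nu$ we define a tree $T_v\subset\Delta_\nu$.
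\begin{itemize}
\item If $|\Pp(v)|=1$, then $T_v$ is the corresponding port.
\item If $|\Pp(v)|=2$, then $T_v$ is the \emph{chord} joining the two ports.
\item If $|\Pp(v)|\ge3$, then $T_v$ consists of the segments (\emph{legs}) that join the ports of $\Pp(v)$ to their barycentre, the \emph{centre} of $T_v$.
\end{itemize}

For $v\ne w$, the trees $T_v$ and $T_w$ do not meet in $\inter\Delta_\nu$ unless they are the same chord. To see this, we may assume that $|\Pp(v)|,|\Pp(w)|\ge2$. If $\Pp(v)=\Pp(w)$, the trees are the same chord by Lemma~\ref{Local}(ii). Otherwise we may assume that some port of $\Pp(w)$ lies strictly between two consecutive ports $a,b$ of $\Pp(v)$. By the same lemma, all of $\Pp(w)$ lies on that closed arc from $a$ to $b$. Then $T_w\cap\inter\Delta_\nu$ lies strictly on one side of the line $ab$, and $T_v$ does not enter that side.

Let $H^\#$ be the plane graph obtained by replacing each $H\cap\Delta_\nu$ with the union of the trees $T_v$ over $\nu$. Let $G^\#$ be obtained by replacing each $v$, inside $\Delta_v$, with a copy $\tilde T_v$ of $T_v$. The edges at $v$ over $\rho$ are attached to the copy $v_\rho$ of the port of $\rho$. Lemma~\ref{Local}(i) allows us to do this in the plane. We obtain a diagram $\varphi^\#:G^\#\to H^\#$ that maps $\tilde T_v$ onto $T_v$.

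The edges of $G^\#$ and $H^\#$ that come from $G$ and $H$ are called \emph{old}. A \emph{bundle} is a component of the union of the old edges of $G^\#$. Each bundle lies over a single old edge.

Contracting each old edge $\rho$ of $H^\#$ to a vertex $\rho^*$ gives a graph $H'$. It is simple, because two edges of $H$ share at most one vertex. So $\varphi^\#$ induces two further diagrams,
$$
G^\#\to H\qquad\text{and}\qquad G^\#\to H',
$$
which collapse the trees $\tilde T_v$ and the bundles respectively. The reduction of the first is $\varphi$.

The second is also reducible. Suppose that a bounded complementary component of a bundle $C$ over $\rho$ meets $G^\#$. It then contains the interior of an edge leaving $C$, hence $\tilde T_v\setminus\{v_\rho\}$ for some $v$, and hence an old edge $e$ over some $\sigma\ne\rho$. A cycle of $C$ encloses $e$. By (W3), the corresponding closed walk in $G$ winds once round the midpoint of $e$. Its image stays in $\rho$, which contradicts the two-point condition.

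The reduction $\varphi':G'\to H'$ of $G^\#\to H'$ is the \emph{derivative} of $\varphi$. The vertices of $G'$ are the bundles and the centres of the trees $\tilde T_v$. A centre is the only preimage of its image. Its neighbours are at least three bundles, and these have distinct images.

\begin{lemma}\label{Inherit}
The derivative $\varphi'$ satisfies the two-point condition.
\end{lemma}

\begin{proof}
Consider a non-constant closed sequence of moves of $\varphi'$. We first change it by a homotopy in $X_{\varphi'}$ so that the resting token is always at a bundle.

Suppose that the sequence passes through a position where the tokens are at the centres of $\tilde T_v$ and $\tilde T_w$. In the square complex of Lemma~\ref{Moves}, the link of this position is the bipartite graph joining $\rho\in\Pp(v)$ to $\sigma\in\Pp(w)$ whenever $\rho\ne\sigma$. It is connected, since both sets have at least three elements. We can therefore push the sequence off this position, across the adjacent squares and onto their far sides. There the resting token is at a bundle. In this way we remove all positions with both tokens at centres.

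Suppose that in some remaining move a token rests at a centre while the other traverses an edge $e$. Both ends of $e$ are now bundles. The centre has a neighbour $C$ with $\varphi'(C)\notin\varphi'(e)$. Replace the move by three moves: the resting token steps to $C$, the other traverses $e$, and the first steps back. This is a homotopy across a square, and in all three moves the resting token is at a bundle.

Now mark the midpoint of one edge in each bundle, and split the sequence into maximal runs of moves of the same token. Each run begins and ends at bundles. (If only one token ever moves, we start the loop at a bundle.) During a run the resting token is at a bundle over some $\sigma^*$, and the moving token visits no vertex over $\sigma^*$. Put the resting token at the marked point of its bundle. Lift the run to a path in $G^\#$ between marked points, along the same edges and through the same bundles. This path uses no edge over $\sigma$.

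The lifts form a motion $\gamma^\#$ in $G^\#$. Contracting the trees $\tilde T_v$ turns it into a motion $\gamma$ in $G$. The latter lies in $X_\varphi$, because the resting token is over the midpoint of an edge that the image of the moving token avoids. Let $\gamma'$ denote our sequence of moves. We apply (W3) once with the discs about the bundles and the old edges of $H^\#$, and once with the discs $\Delta_v$ and $\Delta_\nu$. This gives
$$
\tw\gamma'=\tw\gamma^\#=\tw\gamma,\qquad
\tw(\varphi'\circ\gamma')=\tw(\varphi^\#\circ\gamma^\#)=\tw(\varphi\circ\gamma).
$$
The two right-hand sides are equal by assumption.
\end{proof}

\begin{lemma}\label{Return}
If $\varphi'$ has a realization, then so does $\varphi$.
\end{lemma}

\begin{proof}
Take a ribbon of $H^\#$. If we forget the gates of the old edges, it becomes a ribbon of $H'$. By Lemma~\ref{Reduce} there is a realization $h$ of $G^\#\to H'$ in this ribbon. We modify $h$ so that it also respects the forgotten gates.

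Fix an old edge $\rho$ and colour its two ports $-$ and $+$. Let $D$ be the union of their discs. The ends of $g_\rho$ divide $\partial D$ into corresponding arcs $A^-$ and $A^+$. The set $h(G^\#)\cap D$ consists of the images of the bundles over $\rho$, together with \emph{tails} running from vertices $h(v_\rho)$ to $\partial D$. Give each vertex the colour of its port. Every old edge joins opposite colours. Every vertex has at most one tail, since $v_\rho$ has degree at most one in $\tilde T_v$, and this tail ends on the arc of the same colour.

Let $Y^\pm$ be the union of $A^\pm$, the vertices and tails of that colour, and the adjacent halves of the old edges. Both sets are forests, and $Y^+\cap\partial D=A^+$. Hence $D\setminus Y^+$ is connected. As long as $Y^-$ is disconnected, we can therefore add to it an arc in $D\setminus Y^+$ that joins two of its components and is otherwise disjoint from it. This turns $Y^-$ into a tree. The tree meets $\partial D$ in $A^-$, and it meets $Y^+$ only at the ends of $A^-$ and at the points where the old edges were halved.

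The frontier in $D$ of a thin regular neighbourhood of this tree is a crosscut. It separates the two colours, misses the tails and crosses each old edge exactly once. We may take its ends to be those of $g_\rho$. Compose $h$ with a homeomorphism of $D$ that fixes $\partial D$ and takes this crosscut to $g_\rho$. After doing so for every $\rho$ we have a realization of $\varphi^\#$.

A thin ribbon of $H^\#$ lies inside a ribbon of $H$, with the gates of the old edges lying in the gates of $H$. So we have also realized $G^\#\to H$, and Lemma~\ref{Reduce} gives a realization of $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{GraphThm}}
Suppose first that $\varphi$ is injective. By Lemma~\ref{Local}(i) it preserves the cyclic order at every vertex. Since $G$ is connected, these orders determine the faces, so $\varphi$ extends to an orientation-preserving homeomorphism of the sphere. By (M3) it preserves the orientation of every cycle. Any two faces are separated by a cycle, so the unbounded face goes to the unbounded face. We may thus assume that the extension fixes $\infty$, and then it is a realization.

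In general, by Lemma~\ref{Reduce} we may assume that $\varphi$ is non-degenerate and that $G$ has an edge. Let $m(\rho)$ be the number of edges over an edge $\rho$. We use induction on the \emph{excess} $\sum_\rho(m(\rho)-1)$.

If the excess is zero, then $\varphi'$ is injective, and we conclude by Lemmas~\ref{Inherit} and~\ref{Return}. By the same lemmas, it remains to show that a positive excess decreases strictly when we pass to $\varphi'$.

Legs have multiplicity one. Let $\pi$ be a port of $\rho$. The vertices $v$ for which $T_v$ is a chord ending at $\pi$ are distinct endpoints of edges over $\rho$. Hence
\begin{equation}\label{count}
\sum_{\text{chords }\kappa\ni\pi}(m(\kappa)-1)\le m(\rho)-1.
\end{equation}
Summing over all ports counts every chord twice and every edge of $H$ twice. So the excess does not increase.

Suppose that it is positive and unchanged. Then equality holds in \eqref{count} at every port. If $m(\rho)\ge2$, this means that exactly one chord $\kappa$ ends at $\pi$ and that $m(\kappa)=m(\rho)$. The edge $\sigma$ at the other end of $\kappa$ has $m(\sigma)\ge m(\kappa)\ge2$, so the same applies to $\sigma$. Consequently every endpoint of an edge over $\rho$ has degree two, and its other edge lies over an edge of the same multiplicity.

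Since $G$ is connected, it is a cycle, and $\varphi'$ is a covering of degree $m\ge2$ of one cycle by another. Let two tokens run round $G'$, one close behind the other. By (M3) this motion has twist $\pm1$ and its image has twist $\pm m$. This contradicts Lemma~\ref{Inherit}.\qed

\subsection{Maps of grids}
We pass from Sobolev maps to diagrams by means of the arrival grids of \cite{DPP}.

\begin{corollary}\label{GridCor}
Let $\Gamma$ be a grid with outer boundary $\partial Q$. Let $f:\Gamma\to\C$ be absolutely continuous, equal the identity on $\partial Q$ and satisfy the two-point condition. Then $f$ is a uniform limit on $\Gamma$ of homeomorphisms of $Q$ that fix $\partial Q$ pointwise.
\end{corollary}

\begin{proof}
Let $\G$ be the union of the lines of a square lattice of mesh $\eta<1$. By the area formula, after almost any translation of $\G$ the set $f^{-1}(\G)$ is finite and contains no vertex of $\Gamma$, and $f(\Gamma)$ contains no vertex of $\G$.

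Subdivide $\Gamma$ into a graph $G$ so that $f^{-1}(\G)$ contains no vertex and at most one point of each edge. Send each vertex $v$ to the centre of the square containing $f(v)$. This defines a diagram $\varphi:G\to H$, where $H$ is a subgraph of the dual lattice. For an edge $e$, let $R_e$ be the union of the closed squares belonging to its two ends. It is a rectangle, and it contains both $f(e)$ and $\varphi(e)$.

In a move along $e$, the resting vertex is sent by both $f$ and $\varphi$ into an open square disjoint from $R_e$. So the linear homotopy from $f$ to $\varphi$ keeps the images of the two tokens distinct. By Lemma~\ref{Moves}, $\varphi$ satisfies the two-point condition.

Theorem~\ref{GraphThm} gives a realization $h_0$ in a thin ribbon whose gates are its intersections with $\G$. Then $h_0(e)\subset R_e$ for each edge $e$. The curves $h_0(\partial Q)$ and $\partial Q$ cross the same sides of the lattice in the same order, and each passes through any square at most once. Applying the Sch\"onflies theorem square by square, we find a homeomorphism $k$ of $\C$ that preserves every square and takes $h_0(\partial Q)$ onto $\partial Q$.

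The map $h_1=k\circ h_0$ takes $Q$ onto $Q$, and $|h_1-f|\le3\eta$ on $\Gamma$. Define $l(tz)=t\,h_1^{-1}(z)$ for $z\in\partial Q$ and $t\in[0,1]$. This is a homeomorphism of $Q$ with $|l-\id|\le3\eta$. So $l\circ h_1$ fixes $\partial Q$ and is within $6\eta$ of $f$ on $\Gamma$.
\end{proof}

\section{Proof of the characterization theorem}\label{ProofMain}

\begin{proof}[Proof that b) implies a)]
For almost every rectangle $K$ and almost every $x\in K$, the set $\partial K\cup\{x\}$ lies on a grid where the two-point condition holds. Send one token round $\partial K$ and keep the other at $x$. We find that $u(x)$ either lies on $u(\partial K)$ or is enclosed by it. So Lemma~\ref{Cont} applies.

Choose $\mu>1$ with $\pm\mu$ outside the exceptional null set, and put $v(x)=u(\mu x)/\mu$. Since $v\to u$ in $W^{1,p}$ as $\mu\to1$, it suffices to show that $v\in\Hom$. The map $v$ takes $Q$ into $Q$ and equals the identity near $\partial Q$. Its set $S$ of discontinuities is $\Ha^1$-null.

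Let $L\subset Q\setminus S$ be compact and let $\varepsilon>0$. There is $\delta>0$ such that $|v(x)-v(x')|<\varepsilon$ whenever $x\in L$ and $|x-x'|<\delta$. Choose a grid $\Gamma$ with outer boundary $\partial Q$ and cells of diameter less than $\delta$, on which $v$ is absolutely continuous and satisfies the two-point condition. Corollary~\ref{GridCor} gives a homeomorphism $h$ of $Q$, fixing $\partial Q$, with $|h-v|<\varepsilon$ on $\Gamma$.

If $x\in L$ lies in the cell $K$, then $h(\partial K)\subset B(v(x),2\varepsilon)$. Since $h$ is a homeomorphism, $h(K)$ lies in the same disc. Thus $|h-v|<2\varepsilon$ on $L$, and Theorem~\ref{DPPthm} applies.
\end{proof}

\begin{proof}[Proof that a) implies d)]
Take diffeomorphisms $h_k$ of $Q$, fixing $\partial Q$ and extended by the identity, with $\sum_k\|h_k-u\|_{W^{1,1}}<\infty$. They converge to $u$ uniformly on almost every horizontal and vertical line. Since $h_k(K)\subset\co h_k(\partial K)$ for every rectangle $K$, Lemma~\ref{Cont} shows that the set $S$ of discontinuities of $u$ is $\Ha^1$-null. The same inclusion, for small rectangles about $x$, gives
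\begin{equation}\label{contconv}
h_k(x_k)\to u(x)\qquad\text{whenever }x_k\to x\notin S.
\end{equation}

The metric $A_k=I+Dh_k^TDh_k$ is bounded, and it equals $2I$ outside $Q$. By the measurable Riemann mapping theorem \cite[Chapter 5]{AIM} there is a quasiconformal $f_k:\C\to\C$ that is conformal from $A_k$ to the Euclidean metric and satisfies $f_k(z)=z+O(1/z)$ at infinity. It is holomorphic outside $Q$. The area theorem bounds $|f_k(z)-z|$ by an absolute constant for $|z|\ge2$. Since $f_k$ is a homeomorphism, such a bound holds on all of $\C$.

Put $\alpha_k=f_k^{-1}$ and $\beta_k=h_k\circ\alpha_k$. These homeomorphisms lie within a fixed distance of the identity. With Hilbert--Schmidt norms, conformality gives
$$
|D\alpha_k|^2+|D\beta_k|^2=2\big(\sqrt{\det A_k}\circ\alpha_k\big)J_{\alpha_k}.
$$
Moreover $\det A_k=1+|Dh_k|^2+J_{h_k}^2$. Changing variables, for every $R>0$ we obtain
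$$
\int_{B(0,R)}|D\alpha_k|^2+|D\beta_k|^2\le2\int_{B(0,R+C)}\big(1+|Dh_k|+J_{h_k}\big).
$$
The right-hand side is bounded in $k$, because $\int_QJ_{h_k}=4$.

By the Courant--Lebesgue lemma, planar homeomorphisms with locally bounded Dirichlet energy are locally equicontinuous. Along a subsequence, $\alpha_k\to\alpha$ and $\beta_k\to\beta$ locally uniformly and weakly in $W^{1,2}_{\mathrm{loc}}$. The convergence is uniform in the spherical metric, so $\alpha$ and $\beta$ are monotone maps of the plane by Theorem~\ref{Youngs}. If $\alpha(z)\notin S$, then \eqref{contconv} with $x_k=\alpha_k(z)$ gives $\beta(z)=u(\alpha(z))$.
\end{proof}

\begin{proof}[Proof that d) implies c)]
The map $\alpha$ is proper and onto, so it is closed. As $u\circ\alpha=\beta$ on $\alpha^{-1}(E)$, the restriction of $u$ to $E$ is continuous.

By (W2), $q_\alpha$ has winding number zero along every loop in the open set $\{(z,z'):\alpha(z)\ne\alpha(z')\}$. So it has a continuous logarithm $\theta_\alpha$ there. Define $\theta_\beta$ in the same way.

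Let $x,x'\in E$ with $u(x)\ne u(x')$. On the connected set $\alpha^{-1}(x)\times\alpha^{-1}(x')$, the function $\theta_\beta-\theta_\alpha$ is a continuous logarithm of the constant $q_u(x,x')$. It is therefore constant, and we call its value $\theta(x,x')$. Since $\alpha\times\alpha$ is a closed surjection, $\theta$ is continuous.
\end{proof}

\begin{proof}[Proof that c) implies b)]
Almost every grid lies in $E$. For loops $\gamma_1,\gamma_2$ as in Definition~\ref{defTwo}, the loop $q_u(\gamma_1,\gamma_2)$ has a continuous logarithm. Its winding number is therefore zero, and this is \eqref{two}.
\end{proof}

\section{Very weakly monotone maps}\label{SecVWM}

We take the definition of the fibres from \cite{C}.

\begin{definition}\label{defFibre}
For a Lipschitz Jordan curve $\gamma$ along which $u$ is absolutely continuous, let $\im(\gamma)$ consist of $u(\gamma)$ and the points $y$ with $\Wind(u\circ\gamma-y)\ne0$. We say that $y\in\um(x)$ if every disc centred at $x$ contains such a curve with $y\in\im(\gamma)$. The \emph{fibre} over $y$ is $u^{-1}(y)=\{x:y\in\um(x)\}$.
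\end{definition}

\begin{definition}\label{defVWM}
A map $u\in\Wid$ is \emph{very weakly monotone} if it is continuous at $\Ha^1$-almost every point, and every fibre is connected and has connected complement in $\C$.
\end{definition}

In \cite{C,DPP} this notion is a strengthening of INV, and INV maps are continuous at $\Ha^1$-almost every point \cite[Lemma 2.5]{DPP}. We write the continuity into the definition because without it the fibres carry little information. In \cite{DPP} the fibres are required not to disconnect $Q$. This implies that they do not disconnect $\C$, since a bounded complementary component would be cut off in $Q$ from the continuity points on $\partial Q$.

Let $u$ be very weakly monotone. Call a horizontal or vertical line \emph{good} if $u$ is continuous at each of its points and locally absolutely continuous along it. Almost every such line is good. A \emph{good path} is a finite concatenation of segments of good lines. We use only the following properties of the fibres, which hold equally for the variant in \cite[Definition 2.3]{DPP}.

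\begin{enumerate}[(F1)]
\item The fibre $u^{-1}(y)$ is a closed subset of $Q\cup\{y\}$. A point $x$ of a good line belongs to it exactly when $u(x)=y$.
\item If $K$ is a rectangle bounded by good lines and $y\in\im(\partial K)$, then $u^{-1}(y)$ meets $K$.
\end{enumerate}
The first is immediate from the definition. For the second, subdivide $K$ repeatedly by good lines. By additivity of the winding number, we obtain nested rectangles $K_n$ with $y\in\im(\partial K_n)$ that shrink to a point. This point belongs to the fibre.

\begin{proof}[Proof of Theorem~\ref{VWM}]
We verify condition b) of Theorem~\ref{Main}.

\step{1}{One token at rest}
Let $x'$ lie on a good line, and put $y=u(x')$ and $F=u^{-1}(y)$. We claim that every closed good path $\gamma$ that misses $F$ satisfies
\begin{equation}\label{rest}
\Wind(u\circ\gamma-y)=\Wind(\gamma-x').
\end{equation}
Choose a grid of good lines that contains $\gamma$ and whose outer rectangle $K_0$ contains $Q\cup\{y\}$ in its interior. Take it so fine that no cell meets both $F$ and $\gamma$. As a cycle, $\gamma=\sum_Kn_K\,\partial K$, where $n_K$ is the winding number of $\gamma$ about the centre of the cell $K$. Since $F$ is connected and contains $x'$, all cells meeting $F$ have $n_K=n:=\Wind(\gamma-x')$. Therefore
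$$
\gamma=n\,\partial K_0+\sum_{K\cap F=\emptyset}(n_K-n)\,\partial K .
$$
By (F2), the cells in the last sum contribute nothing to the left-hand side of \eqref{rest}. As $u$ is the identity on $\partial K_0$, the claim follows.

\step{2}{Construction of the logarithm}
Fix a grid $\Gamma$ of good lines. Choose a point $x_0\notin Q\cup\Gamma$ on a good line, so far away that $|q_u(x_0,x')-1|<\frac12$ for all $x'\in\Gamma$.

Let $x,x'\in\Gamma$ with $u(x)\ne u(x')$, and put $F=u^{-1}(u(x'))$. By (F1), both $x_0$ and $x$ lie in $\C\setminus F$, which is open and connected. So there is a good path $\sigma$ from $x_0$ to $x$ that misses $F$. Along $\sigma$ the function $q_u(\cdot,x')$ is continuous and does not vanish. Continue its logarithm along $\sigma$, starting from the principal value at $x_0$, and call the final value $\theta(x,x')$. By \eqref{rest}, this value does not depend on $\sigma$.

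Now let $(z,z')\in\Gamma\times\Gamma$ be close to $(x,x')$, and follow $\sigma$ by the short path in $\Gamma$ from $x$ to $z$. The image of this path stays away from $u(z')$. By (F1), we may therefore use it to compute $\theta(z,z')$. It follows that $\theta(z,z')\to\theta(x,x')$ as $(z,z')\to(x,x')$.

Thus $\theta$ is a continuous logarithm of $q_u$ on $\{(x,x')\in\Gamma\times\Gamma:u(x)\ne u(x')\}$. Hence $u$ satisfies the two-point condition on $\Gamma$.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Two maps with the same fibres}
We open a cavity and push a family of nested loops into it along a prescribed path. Such loops already appear in \cite[Section 5.4]{DPP}.

\begin{proof}[Proof of Theorem~\ref{NoFibres}]
Let $B=B(0,\frac12)$. For $x=re^{i\vartheta}$ with $|\vartheta|\le\pi$, put
$$
\omega(\vartheta)=\operatorname{sgn}(\vartheta)\,(2|\vartheta|-\pi)^+,\qquad \tau(x)=(\cos\vartheta-2r)^+ .
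$$
Given a Lipschitz path $\psi:[0,1]\to\overline B$ with $\psi(0)=\frac12$ and $\psi((0,1])\subset B$, define
$$
u_\psi(x)=\begin{cases}
x & \text{if } r\ge1,\\
r\exp\big(i[(2r-1)\vartheta+(2-2r)\omega(\vartheta)]\big) & \text{if } \frac12<r<1,\\
\frac12e^{i\omega(\vartheta)} & \text{if } r\le\frac12 \text{ and } \tau(x)=0,\\
\psi(\tau(x)) & \text{if } \tau(x)>0 .
\end{cases}
$$
This map is locally Lipschitz away from the origin, and $|Du_\psi|\le C/r$ on $Q$. So $u_\psi\in\Wid$ for $p<2$. Its multivalued image of the origin is $\overline B$. The fibres over points outside $B$ do not depend on $\psi$. The fibre over $y\in B$ is $\{0\}\cup\tau^{-1}(\psi^{-1}(y))$.

Let $\psi_1$ be a polygonal path with exactly one double point $\psi_1(s)=\psi_1(t)$, $0<s<t<1$, at which it crosses itself transversally. Let $\psi_2$ traverse the loop in the opposite direction: $\psi_2(\xi)=\psi_1(s+t-\xi)$ on $[s,t]$, and $\psi_2=\psi_1$ elsewhere. The two paths have the same family of sets $\psi_i^{-1}(y)$. Hence the maps $u_i=u_{\psi_i}$ have the same family of fibres.

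We first show that $u_1\notin\Hom$. Every horizontal line close enough to the real axis contains a segment on which $\tau$ is strictly monotone and covers a neighbourhood of $[s,t]$. This segment contains two disjoint subsegments whose images under $u_1$ cross once. The motion (M1) on this cross has twist $\pm1$. It lifts to a motion on the two subsegments, which has twist $0$. So condition b) of Theorem~\ref{Main} fails.

It remains to show that $u_2\in\Hom$. The path $\psi_2$ touches itself without crossing, so it is a uniform limit of simple polygonal paths $\psi$ of the kind considered. The corresponding maps $u_\psi$ converge uniformly to $u_2$. By (W2) and Theorem~\ref{Main}, it suffices to verify the two-point condition on $\{r\ge\delta\}$ for simple $\psi$ and $0<\delta<\frac12$.

On the circle $r=\delta$, the map $u_\psi$ runs once, weakly monotonically, round the prime ends of the slit disc $B\setminus\psi([0,1-2\delta])$. We can therefore extend it continuously from $\{r\ge\delta\}$ to $\{r<\delta\}$ by a homeomorphism onto this slit disc. Each fibre of the extension is a point or one of the connected sets $\{x:|x|\ge\delta,\ u_\psi(x)=y\}$. So the extension is a monotone map of the plane, and it satisfies the two-point condition by (W2).
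\end{proof}

\begin{thebibliography}{DPP}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[C]{C} D. Campbell, Point-wise characterizations of limits of planar Sobolev homeomorphisms and their quasi-monotonicity, \textit{Adv. Calc. Var.}, doi:10.1515/acv-2024-0043; cited from arXiv:2401.10639.

\bibitem[CPR]{CPR} D. Campbell, A. Pratelli and E. Radici, Comparison between the non-crossing and the non-crossing on lines properties, \textit{J. Math. Anal. Appl.} \textbf{498} (2021), 124956.

\bibitem[DPP]{DPP} G. De Philippis and A. Pratelli, The closure of planar diffeomorphisms in Sobolev spaces, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 181--224.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, 1992.

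\bibitem[F]{F} R. Fulek, Embedding graphs into embedded graphs, arXiv:1608.02087.

\bibitem[FK]{FK} R. Fulek and J. Kyn\v cl, Hanani--Tutte for approximating maps of graphs, \textit{34th International Symposium on Computational Geometry}, LIPIcs \textbf{99} (2018), 39:1--39:15.

\bibitem[HP]{HP} S. Hencl and A. Pratelli, Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{20} (2018), 597--656.

\bibitem[IKO]{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, Diffeomorphic approximation of Sobolev homeomorphisms, \textit{Arch. Ration. Mech. Anal.} \textbf{201} (2011), 1047--1067.

\bibitem[IO]{IO} T. Iwaniec and J. Onninen, Limits of Sobolev homeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{19} (2017), 473--505.

\bibitem[Mi]{Mi} P. Minc, Embedding of simplicial arcs into the plane, \textit{Topology Proc.} \textbf{22} (1997), 305--340.

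\bibitem[MS]{MS} S. M\"uller and S. J. Spector, An existence theory for nonlinear elasticity that allows for cavitation, \textit{Arch. Ration. Mech. Anal.} \textbf{131} (1995), 1--66.

\bibitem[RS]{RS} D. Repov\v s and A. B. Skopenkov, A deleted product criterion for approximability of maps by embeddings, \textit{Topology Appl.} \textbf{87} (1998), 1--19.

\bibitem[Sk]{Sk} M. Skopenkov, On approximability by embeddings of cycles in the plane, \textit{Topology Appl.} \textbf{134} (2003), 1--22.

\bibitem[Y]{Y} J. W. T. Youngs, Homeomorphic approximations to monotone mappings, \textit{Duke Math. J.} \textbf{15} (1948), 87--94.

\end{thebibliography}

\end{document}
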